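# Periods of simply connected Enriques surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

In characteristic 2 the canonical double cover of a simply connected Enriques surface is inseparable and singular, and it does not determine the surface. Ekedahl, Hyland and Shepherd-Barron [EHS12] found that, when the cover is birationally K3, the missing datum is a line of vector fields. Their main theorem describes the moduli space as an open piece of a $\mathbb P^1$-bundle over a period space. We give a much shorter proof, and correct one point in the statement.

**Notation.** The base is $\mathbb F_2$, $k$ is any algebraically closed field over it, and $Z\to Z^{(1)}$ is the Frobenius. Let $(E,\langle\ ,\ \rangle)$ be the even unimodular lattice of signature $(1,9)$. Fix a chamber $\mathcal D$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, where $\varpi_{10}$ is isotropic. Put $h=\sum\varpi_i$. Write $\mathfrak S$ for the symmetric group on 12 letters.

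**Definition.** An *RDP–K3 surface* is a K3 surface with some $(-2)$-curves contracted to rational double points. The stack $\mathcal E=\mathcal E_{K3,uni}$ classifies Enriques surfaces $Y$ with unipotent $\operatorname{Pic}^\tau$ and RDP–K3 canonical cover, together with an isometry $E\cong\operatorname{Num}(Y)$ making $\mathcal D$ nef (equivalently, $h$ ample).

The period space $\mathcal M$, and the complement $\mathcal M^0$ of an explicit divisor in it, are those of [EHS12] and are recalled in §3.

**Theorem A** (= 5.3).

(i) *$\mathcal E$ has a universal Deligne–Mumford quotient $\mathcal E_{DM}$. It equals the geometric quotient $\mathcal E_{geom}$.*

(ii) *There is a surjective period morphism $\psi:\mathcal E_{DM}\to(\mathcal M^0/\mathfrak S)^{(1)}$ that makes $\mathcal E_{DM}$ an open piece of a Zariski $\mathbb P^1$-bundle.*

(iii) *$\mathcal E_{geom}$ is the quotient by $\mathfrak S$ of an open piece of a $\mathbb P^1$-bundle over $\mathcal M^{0(1)}$.*

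In [EHS12], part (ii) has the stack $[\mathcal M^0/\mathfrak S]$ where we have the scheme. In that form it is false, and the next result says exactly where.

**Theorem B** (= 5.4). *The stack and the scheme agree precisely over the open set where the cover has twelve nodes. The morphism $\psi$ does not lift to $[\mathcal M^0/\mathfrak S]^{(1)}$.*

As in [EHS12], the deep input is the Torelli theorem for supersingular K3 surfaces. No result of [EHS12] is assumed, but several ideas come from there: the construction itself (modelled on Moret-Bailly's pencils), the count of Tjurina numbers, the behaviour of nodes under Frobenius, the use of logarithmic forms, and the splitting of a period into two parts.

Schröer [Sc21] and Matsumoto [Ma22] studied the vector fields on a given cover. Our local calculations follow theirs, and Schröer also lets vector fields act on the base of an elliptic fibration. Deforming the cover together with its group action is Liedtke's idea [L15]. Deligne–Mumford quotients are now known to exist in general [Ry20], and numerically trivial automorphisms are studied in [DM19]. We need neither result.

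The savings are these. Two elliptic fibrations show that the tangent sheaf is free, replacing an analysis of foliations case by case. One vanishing statement replaces the comparison of local and global moduli. The moduli space is then recognized by Zariski's Main Theorem, with no theory of extensions of stacks.

Two general remarks occupy §1, and §2 shows that $\mathcal E$ is smooth. In §3 we construct the family of singular K3 surfaces, and in §4 we find their vector fields. The theorems follow in §5.

## 1. Two remarks on quotients

The moduli stacks below classify polarized non-ruled surfaces with at most RDPs. They therefore have finite diagonal [MM64] and possess geometric quotients [KM97].

**Lemma 1.1.** *If such a stack $\mathcal S$ has connected stabilizers, then $\mathcal S\to\mathcal S_{geom}$ is universal for morphisms to Deligne–Mumford stacks.*

*Proof.* Given $\mathcal S\to\mathcal Z$, take an étale presentation $Z_1\rightrightarrows Z_0$ of $\mathcal Z$ and put $\mathcal S_i=\mathcal S\times_{\mathcal Z}Z_i$. The morphisms $\mathcal S_i\to\mathcal S$ are representable and étale. On stabilizers they are open immersions, hence isomorphisms. Such morphisms are pulled back from étale morphisms of geometric quotients ([Ry13], §6). So $(\mathcal S_1)_{geom}\rightrightarrows(\mathcal S_0)_{geom}$ presents $\mathcal S_{geom}$, and it maps canonically to $Z_1\rightrightarrows Z_0$. ∎

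**Lemma 1.2.** *Let $T$ be smooth. A morphism from $T$ to an algebraic space that kills all tangent vectors on a dense open set factors uniquely through $T^{(1)}$.*

*Proof.* Étale locally, functions pull back to functions with zero differential, and these are squares. ∎

## 2. Deforming Enriques surfaces

For a family of Enriques surfaces, $\operatorname{Pic}^\tau$ is finite flat of order 2 and $\operatorname{Num}$ is locally constant [L15]. Unipotence means that $G=(\operatorname{Pic}^\tau)^\vee$ has height one. Locally $G$ is then given by a Lie algebra with one generator $\xi$ and a relation $\xi^2=\lambda\xi$. Over $k$ it is $\mu_2$ or $\alpha_2$, and a $G$-torsor has local equation $z^2=f$.

**Lemma 2.1.** *Let $X$ be RDP–K3, with $r$ exceptional curves on its minimal resolution $\tilde X$. Let $\rho:X\to Y$ be a $\mu_2$- or $\alpha_2$-torsor over a smooth surface. Then $\rho^*\omega_Y$ is trivial and $\operatorname{Pic}X=\operatorname{Num}(Y)(2)$. Moreover, $Y$ is Enriques if and only if $r=12$, and then $\rho$ is its canonical cover.*

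*Proof.* The relative dualizing sheaf of the torsor is trivial, so $\rho^*\omega_Y$ is trivial. Also $b_2(Y)=b_2(X)=22-r$. As the torsor is non-trivial, the last sentence follows from [BM76].

Since $H^1(\mathcal O_X)=0$, the field $\xi$ lifts to an operator $\nabla$ on any line bundle. Then $\nabla^2+\lambda\nabla$ is a constant, which we make zero by adding a constant to $\nabla$. So the bundle descends to $Y$. ∎

**Proposition 2.2.** *$\mathcal E$ is smooth. If $Y\in\mathcal E(k)$ has $G=\mu_2$, then $H^0(T_Y)=0$.*

*Proof.* Over a small extension of Artin rings we can lift $G$, by lifting $\lambda$. It is then enough to lift the flat representable morphism $Y\to BG$ given by the canonical cover. By [Ol06], the obstruction lies in $\operatorname{Ext}^2(L_{Y/BG},\mathcal O_Y)$, computed on the closed fibre.

Now $\rho^*L_{Y/BG}=\Omega^1_X$, so $L_{Y/BG}$ is a sheaf. The Serre dual of the obstruction space is
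$$H^0(Y,L_{Y/BG}\otimes\omega_Y)\subset H^0(X,\Omega^1_X).$$
Locally $\Omega^1_X$ is the direct sum of $\mathcal O\,dz$ and the ideal $(f_x,f_y)$, so it is torsion-free. Its sections therefore inject into $H^0(\Omega^1_{\tilde X})$, which is zero [RS76].

If $G=\mu_2$, the form $df/f$ has a finite non-empty zero scheme $Z$. It gives an exact sequence $0\to\omega_Y^{-1}\to T_Y\to\mathcal I_Z\to0$, whose outer terms have no sections. ∎

## 3. Lattices, periods and singular K3 surfaces

Let $e_1,\dots,e_{12}$ be orthogonal *roots*, that is, $(-2)$-vectors. Put
$$w=\tfrac12\textstyle\sum e_i,\qquad M=\sum\mathbb Ze_i+\mathbb Zw,\qquad N=M\oplus E(2).$$
The group $\mathfrak S$ permutes the $e_i$. Squares in $N^\vee=M^\vee\oplus\frac12E$ are integers. They make $A=N^\vee/N$ the orthogonal sum of two non-degenerate 10-dimensional quadratic spaces $A_M$ and $A_E$ over $\mathbb F_2$.

Let $\varphi$ be the Frobenius of $A\otimes k$. The *period space* $\mathcal M$ classifies 10-dimensional totally isotropic $V\subset A\otimes k$ with $\dim(V\cap\varphi V)=9$. It is smooth, projective and irreducible over $\mathbb F_2$. Let $N_V\subset N^\vee$ be the inverse image of $V\cap A$. Each non-zero isotropic $a\in A$ defines a divisor $\{V\ni a\}$, along which generically $V\cap A=\{0,a\}$.

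An *$N$-marking* of a K3 surface is an embedding of $N$ in its Néron–Severi lattice $NS$. Its *period* is the kernel of $N\otimes k\to H^2_{dR}$, viewed in $A\otimes k$ via $A\cong2N^\vee/2N$. We use the following results of Rudakov and Shafarevich ([RS78], [RS81]), formulated as in [Og83].

**Theorem 3.1.** (i) *If a K3 surface over $k$ has Picard number 22, then all squares in $NS^\vee$ are integers.*

(ii) *$N$-marked K3 surfaces have no non-trivial automorphisms. They have a fine moduli space $B$, and the period map $B\to\mathcal M$ is étale.*

(iii) *A surface with period $V$ has $NS=N_V$. Taking ample cones identifies the fibre of $B$ over $V$ with the set of chambers cut out of $\{x^2>0\}$ by the roots of $N_V$.*

Composing a marking with the reflection in a root of $NS$ does not change its period, because the reflection extends to $H^2_{dR}$.

Define $\mathcal M^0$ by the condition that $N_V\cap E_{\mathbb Q}$ contain no root. The group $O(E)$ is transitive on the non-zero isotropic vectors of $A_E$ ([Ni80], 1.14.2), so it is equivalent to ask that $V\cap A_E=0$. For $V\in\mathcal M^0(k)$ put $\bar M=N_V\cap M_{\mathbb Q}$, and let $R$ be the lattice spanned by the roots of $\bar M$. Let $\frac12E_V$ be the projection of $N_V$ to $\frac12E$. The condition $\bar M=M$ defines a dense open set $\mathcal M'\subset\mathcal M^0$.

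Call a root lattice *framed* if it has a *frame*, that is, a rational basis of orthogonal roots. It is equivalent that $-1$ lie in its Weyl group, or that its discriminant group be killed by 2, or that its components be of types $A_1$, $D_{2n}$, $E_7$, $E_8$. The Weyl group is transitive on unordered frames: move one root into place and apply induction to its orthogonal complement. The lattice $R$ is framed by the $e_i$.

**Lemma 3.2.** (i) *If $\delta\notin R$ is a root of $N_V$ and $\delta^\perp$ meets the positive cone of $E_{\mathbb R}$, then it cuts out the mirror of a root of $E$ that lies in $E_V$.*

(ii) *$[E:E_V]\ge2[\bar M:M]$.*

(iii) *$\bar M=R+\mathbb Zw$. If $w\notin R$, then $R$ has at least four components $A_1$.*

*Proof.* (i) Write $\delta=y+x/2$ with $y\in M^\vee$ and $x\in E_V$. Then $\langle x,x\rangle<0$, and $y\ne0$ since $V\in\mathcal M^0$. So $-2=y^2+\frac12\langle x,x\rangle$ is a sum of two negative integers, and $\langle x,x\rangle=-2$.

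(ii) We have $[\bar M:M][E_V:2E]=|V\cap A|\le2^9$.

(iii) Modulo the $e_i$, an element of $\bar M$ is half the sum of 0, 4, 8 or 12 of them. Half the sum of four is a root, which gives the first statement.

Every discriminant class of $A_1$ has a representative with $|x^2|\le\frac12$. For any other framed component, of rank $r$, the bound is $r/4$. If there are $n$ components $A_1$, then $w+R$ thus contains a vector with $|x^2|\le3+n/4$. If $w\notin R$, this vector is neither zero nor a root, so $n\ge4$. ∎

**Lemma 3.3.** *If $\sigma\in\mathfrak S$ fixes $V\in\mathcal M^0(k)$, then $\sigma$ lies in the Weyl group $W(R)$.*

*Proof.* Let $V_M$ and $V_E$ be the intersections of $V$ with $A_M\otimes k$ and $A_E\otimes k$. As $V=V^\perp$, the projection of $V$ to $A_M\otimes k$ is $V_M^\perp$. Hence $\dim V_E=\dim V_M$.

Suppose that $V_M\ne\varphi V_M$, and choose $y\in V_M\setminus\varphi V$. The space $V_E$ is non-zero and has no non-zero rational vector, so there is also some $x\in\varphi V_E\setminus V$. Then $y$ is orthogonal to $(V\cap\varphi V)+kx=\varphi V$. So $y\in\varphi V$, a contradiction.

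Hence $V_M=(\bar M/M)\otimes k$. Since $(\sigma-1)V\subset V_M$, it follows that $\sigma$ acts trivially on $\bar M^\vee/\bar M$. So does $W(R)$. Multiplying $\sigma$ by an element of $W(R)$, we get a symmetry $g$ of the Dynkin diagram of $R$ that is trivial on $\bar M^\vee/\bar M$. At most one component is $E_8$, so to prove $g=1$ it suffices to show that $g$ is trivial on $R^\vee/R$.

This is clear if $w\in R$. Otherwise $\bar M^\vee/\bar M=w^\perp/w$, computed in $R^\vee/R$, so $gx-x\in\{0,w\}$ for $x\in w^\perp$. The components $A_1$ give at least four classes $x_i=e_i/2\notin w^\perp$. The class $(g-1)(x_i+x_j)$ has a representative with $|x^2|\le2$, so it is not $w$. Thus $g$ preserves every pair $\{x_i,x_j\}$, and so fixes every $x_i$. For $x\in w^\perp$ the class $gx-x$ is now orthogonal to $x_i$, hence zero. Finally, $w^\perp$ and $x_i$ generate $R^\vee/R$. ∎

Call an RDP–K3 surface *marked* if it is given an embedding of $E(2)$ in its Picard group that makes $h$ ample.

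**Proposition 3.4.** *There is an $\mathfrak S$-equivariant flat family $\pi:\mathcal X\to\mathcal M^0$ of marked RDP–K3 surfaces $X_V$ with the following properties.*

(i) *$\tilde X_V$ has period $V$, its exceptional curves span $R$, and $\operatorname{Pic}X_V=E(2)$.*

(ii) *$X_V\cong X_{V'}$ as marked surfaces only if $V'\in\mathfrak SV$, and the isomorphism is then unique.*

(iii) *The canonical cover of every $Y\in\mathcal E(k)$ is some $X_V$.*

*Proof.* Choose a small general $m\in M_{\mathbb Q}$ with all $m\cdot e_i>0$. By 3.2(i), the roots of $N_V$ orthogonal to $h$ are those of $R$. There are only finitely many lattices $N_V$, so $h+m$ always lies in a chamber whose closure contains $h$. Over $\mathcal M^0$, the open subspace of $B$ where $h+m$ is ample is étale and bijective on geometric points. It is therefore isomorphic to $\mathcal M^0$.

This gives a smooth family $\tilde{\mathcal X}\to\mathcal M^0$ on which $h$ is nef and big. Let $\mathcal X$ be the simultaneous contraction defined by a large multiple of $h$. It satisfies (i).

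Over $\mathcal M'$ the chamber of $h+m$ is $\mathfrak S$-invariant, so $\mathfrak S$ acts birationally on $\tilde{\mathcal X}$. As $\tilde{\mathcal X}$ is smooth with relatively trivial canonical class, these maps are isomorphisms in codimension one. They preserve $h$, so they act regularly on the relative Proj $\mathcal X$.

(ii) An isomorphism gives two $N$-markings $\phi,\phi'$ of one surface that agree on $E(2)$. By conjugacy of frames, $\phi'=\tau\phi\sigma$ with $\tau\in W(R)$ and $\sigma\in\mathfrak S$. So $V'=\sigma^{-1}V$. For an automorphism, 3.3 now shows that it acts on $NS$ through $W(R)$. It preserves the ample cone, so it acts trivially, and it is the identity by 3.1(ii).

(iii) By 2.1 the cover has Picard lattice $E(2)$, and its exceptional lattice has rank 12. The singularities have the form $z^2=f(x,y)$, so taking norms shows that their complete local class groups are killed by 2. These are the discriminant groups [Li69], so there is a frame $e_1,\dots,e_{12}$.

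Any $x\in NS^\vee$ has the form $\frac12\sum n_ie_i+\frac12y$ with $y\in E$. By 3.1(i), $\sum n_i$ is even, that is, $x\cdot w\in\mathbb Z$. So $w\in NS$, and we have an $N$-marking. Its period lies in $\mathcal M^0$ because $E(2)$ is primitive. Moving the frame by $W(R)$ makes $h+m$ ample. ∎

## 4. Vector fields and automorphism group schemes

Throughout this section $X=X_V$ and $\mathfrak g=H^0(T_X)$.

**Lemma 4.1.** *$X$ has two distinct fibrations whose general fibres are smooth elliptic curves.*

*Proof.* By 3.2(i), $\mathcal D$ is nef, and we stay in the nef cone on crossing the mirror of a root of $E$ that is not in $E_V$. By 3.2(ii), some simple root is not in $E_V$. Let $\beta_1,\dots,\beta_n=\alpha_{10}$ be a shortest path from such a root to $\alpha_{10}$ in the Dynkin diagram.

The gallery from $\mathcal D$ to $s_{\beta_1}\cdots s_{\beta_n}\mathcal D$ crosses only the mirrors of the roots $\beta_1+\dots+\beta_j$, which are not in $E_V$. So the isotropic vectors $\varpi_{10}$ and $\varpi_{10}+\sum\beta_j$ are both nef. Each defines a genus one fibration on $\tilde X$ that factors through $X$.

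Suppose that one of them, with fibre class $\gamma$, is quasi-elliptic. Then the roots of $\gamma^\perp/\gamma$ span a lattice of rank 20 with components $A_1$, $D_{2n}$, $E_7$, $E_8$ ([RS78]; [CD89], ch. V). Its Weyl group contains $-\prod s_{e_i}$, which is non-trivial and fixes every $e_i$. Pointwise stabilizers in a Weyl group are generated by reflections, so some root is orthogonal to every $e_i$. This contradicts $V\in\mathcal M^0$. ∎

**Proposition 4.2.** *$T_X$ is free. Every singularity of $X$ has a formal equation $z^2=f(x,y)$.*

*Proof.* For $V\in\mathcal M'$ the exceptional curves $C_1,\dots,C_{12}$ are disjoint. Their intersection numbers are even, so their classes span a totally isotropic subspace of the 20-dimensional space $H^1(\Omega^1_{\tilde X})$. They therefore satisfy two independent linear relations. The residue sequence gives $h^0(\Omega^1_{\tilde X}(\log\sum C_i))\ge2$. Since $T_X$ is reflexive and isomorphic to $\Omega^1$ on the smooth locus $X^{sm}$, we get $\dim\mathfrak g\ge2$. By semicontinuity of $\dim\operatorname{Lie}\operatorname{Aut}$, this holds for all $V$.

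On a smooth elliptic fibre $C\subset X^{sm}$, the bundle $T_X|_C$ is an extension of $\mathcal O_C$ by $\mathcal O_C$. So a vector field that vanishes at one point $p\in C$ vanishes along $C$. It then vanishes along the general fibre of the other fibration, and so is zero. Hence $\mathfrak g\cong T_pX$. The determinant of a basis of $\mathfrak g$ is thus a non-zero section of the trivial bundle $\omega^{-1}_{X^{sm}}$, and $T_X$ is free.

The total Tjurina number is 24 on $\mathcal M'$, so it is at least 24 everywhere. By Artin's list [Ar77], a framed RDP of rank $r$ has Tjurina number at most $2r$. Equality holds only for $A_1$, $D^0_{2n}$, $E_7^0$, $E_8^0$, whose equations have the stated form. ∎

As $\mathcal M^0$ is reduced, $\mathcal G=\pi_*T_{\mathcal X/\mathcal M^0}$ is locally free of rank 2 and commutes with base change.

At a singular point, a non-zero $\xi\in\mathfrak g$ has the form
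$$\xi=u(f_y\partial_x+f_x\partial_y)+v\,\partial_z,\qquad(u(0),v(0))\ne(0,0).\tag{1}$$
It fixes the point exactly when $v(0)=0$. So each singular point is fixed by just one line in $\mathfrak g$.

**Lemma 4.3.** *There is a linear form $\lambda$ on $\mathcal G$ such that*
$$\xi^2=\lambda(\xi)\xi,\qquad[\xi,\theta]=\lambda(\xi)\theta+\lambda(\theta)\xi.$$
*If $\xi\neq0$ fixes a singular point, then $\lambda(\xi)\ne0$ if and only if that point is a node.*

*Proof.* It is enough to prove $\xi^2\in k\xi$ at the generic $V$, where $N_V=N$. For $\gamma=\varpi_{10}$, the only roots of $\gamma^\perp/\gamma=M\oplus E_8(2)$ are the $\pm e_i$. So all fibres of the corresponding map $X\to\mathbb P^1$ are reduced. Since $\mathfrak g$ generates $T_X$, its image in $H^0(T_{\mathbb P^1})$ has no base point. The image of $\xi$ vanishes at some point of $\mathbb P^1$. The elements of $\mathfrak g$ that vanish there form a line, and this line is closed under squaring.

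Squaring is a quadratic map, so $\lambda$ is linear, and polarizing gives the bracket. Finally, if $v(0)=0$, applying $\xi^2$ to $x$ gives $\lambda(\xi)u=\xi(u)+u^2f_{xy}$. Thus $\lambda(\xi)=u(0)f_{xy}(0)$. ∎

**Lemma 4.4.** *Along any tangent vector to $\mathcal M'$, the family $\mathcal X$ is trivial.*

*Proof.* Each curve $C_i$ sweeps out a $\mathbb P^1$-bundle over $\mathcal M'$, which contracts to a section of $\pi$. Take formal coordinates in which this section is $x=y=z=0$. Every fibre is singular along it and the base is reduced, so the equation of $\mathcal X$ lies in $(x,y,z)^2$. This ideal is contained in the Tjurina ideal $(x,y,z^2)$ of $z^2+xy$. So first order deformations are locally trivial. They are trivial because $H^1(T_X)=H^1(\mathcal O_X)^2=0$. ∎

The next result is needed only to descend the $\mathbb P^1$-bundle to $\mathcal M^0/\mathfrak S$.

**Proposition 4.5.** *The automorphism group scheme $\Gamma$ of the marked surface $X$ has order 4.*

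*Proof.* By 3.4(ii), $\Gamma$ is infinitesimal, and its Lie algebra is $\mathfrak g$. So its coordinate ring has the form $k[s,t]/(s^{2^i},t^{2^j})$ with $i,j\ge1$. Suppose that the order exceeds 4. Then some $\xi\ne0$ extends to an automorphism over $k[\epsilon]/(\epsilon^3)$. Apply this to $z^2=f$. In the notation of (1), the coefficient of $\epsilon^2$ gives $v^2\in(f_x,f_y)$. So $\xi$ fixes every singular point.

If $\lambda(\xi)\ne0$, these points are all nodes and $\xi$ lifts to their blow-up $\tilde X$, contrary to [RS76]. So there are no nodes. By 3.2, the group $\operatorname{Pic}X^{sm}=N_V/R$ is then torsion-free, and $[E:E_V]\ge4$.

For $L\in\operatorname{Pic}X$, let $\mathfrak g_L$ be the space of first order operators on $L$. It is an extension of $\mathfrak g$ by $k$, and $\Gamma$ acts on it by conjugation. A splitting that respects squares is a flat connection with zero 2-curvature. By Cartier descent it makes $L|_{X^{sm}}$ a Frobenius pull-back, so a square.

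Apply this to $L=\mathcal O$ and the splitting $\theta\mapsto\theta+\lambda(\theta)$. The square root is trivial, so there is a non-zero horizontal section. This is a constant, and so $\lambda=0$.

For general $L$, lift a basis $\xi,\theta$ of $\mathfrak g$ to operators of square zero. Squaring on $\mathfrak g_L$ is then the $\Gamma$-invariant quadratic form
$$q_L(a\tilde\xi+b\tilde\theta+c)=\mu(L)ab+c^2,\qquad\mu(L)=[\tilde\xi,\tilde\theta]\in k.$$
The map $\mu:E\to k$ is additive, and by Cartier descent its kernel lies in $E_V$. So there are $L,L'$ for which $\mu(L)=\nu^2$ and $\mu(L')=\nu'^2$ are distinct and non-zero.

On $\mathfrak g_L\times_{\mathfrak g}\mathfrak g_{L'}$, with coordinates $a,b,c,c'$, put $\ell=\nu'c+\nu c'$. Its square $\nu'^2q_L+\nu^2q_{L'}$ is invariant, and $\Gamma$ fixes the constants. So the orbit of $\ell$ lies in the scheme of forms $\ell+sa+tb$ with $s^2=t^2=0$, which has length 4. An element $\zeta\in\mathfrak g$ acts by commutators and sends $\ell$ to
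$$\nu\nu'(\nu+\nu')\det(\zeta,\cdot),$$
which is non-zero if $\zeta\neq0$. So the stabilizer of $\ell$ is trivial and $\Gamma$ has order at most 4, a contradiction. ∎

## 5. From periods to Enriques surfaces

Let $P\to\mathcal M^0$ be the bundle of lines in $\mathcal G$. Let $U\subset P$ be the open set of lines that fix no singular point. It is $\mathfrak S$-invariant, and by (1) it omits finitely many points from each fibre.

**Proposition 5.1.** *Taking quotients defines an $\mathfrak S$-invariant morphism $U\to\mathcal E$, which identifies $U(k)/\mathfrak S$ with the set of isomorphism classes in $\mathcal E(k)$. The stabilizers of $\mathcal E$ are connected.*

*Proof.* By 4.3, the tautological line is the Lie algebra of a height one group scheme of order 2 over $U$. It acts freely on $\mathcal X_U$, so the quotient is flat and commutes with base change.

Each fibre $Y=X/\xi$ is smooth below $X^{sm}$. At a singular point put $\xi'=\xi/v$, so that $\xi'(z)=1$ and $\xi'^2=0$. The functions $x+z\xi'(x)$ and $y+z\xi'(y)$ are invariant. By (1) and Nakayama's lemma they generate the ideal $(x,y)$, which has colength 2. As $X\to Y$ is flat of degree 2, they generate the maximal ideal on $Y$. So $Y$ is smooth.

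By 2.1, $Y$ is Enriques with canonical cover $X$, and $\operatorname{Num}(Y)(2)=\operatorname{Pic}X=E(2)$. The same holds in the family, since $\operatorname{Num}$ is étale and $\operatorname{Pic}(\mathcal X_U/U)$ is unramified. This gives the morphism.

It is surjective by 3.4(iii). An isomorphism of Enriques surfaces lifts to their covers and respects the lines of vector fields, so the remaining statements follow from 3.4(ii). ∎

**Proposition 5.2.** *$P^{(1)}/\mathfrak S\to\mathcal M^{0(1)}/\mathfrak S$ is a Zariski $\mathbb P^1$-bundle.*

*Proof.* In the stack of marked RDP–K3 surfaces, take the reduced closure of the image of $\mathcal M^0$. Let $\mathcal K$ be its open substack where the stabilizer has order at most 4. By 4.5, $\mathcal M^0$ maps to $\mathcal K$.

By semicontinuity, every stabilizer of $\mathcal K$ has order 4 and a 2-dimensional Lie algebra. As $\mathcal K$ is reduced, its inertia $I$ is flat and of height one. So $\mathcal K$ is a gerbe over an algebraic space $K$. The Frobenius pull-back of $\operatorname{Lie}I$ has trivial $I$-action, and so descends to a rank 2 bundle $\mathcal H$ on $K$.

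The relative Frobenius gives an $\mathfrak S$-invariant morphism
$$P\to\mathbb P(\operatorname{Lie}I)\to\mathbb P(\mathcal H)$$
of degree 2 on fibres. By 4.4, a tangent vector to $P$ over $\mathcal M'$ becomes vertical in $\mathbb P(\operatorname{Lie}I)$, and so dies in $\mathbb P(\mathcal H)$. Applying 1.2 to this morphism and to $\mathcal M^0\to K$, we get an equivariant morphism
$$P^{(1)}\to\mathbb P(\mathcal H)\times_K\mathcal M^{0(1)}.$$
It has degree 1 on fibres, so it is an isomorphism. Hence $P^{(1)}/\mathfrak S=\mathbb P(\mathcal H)\times_K(\mathcal M^{0(1)}/\mathfrak S)$. ∎

**Theorem 5.3.** *$\mathcal E_{DM}=\mathcal E_{geom}\cong U^{(1)}/\mathfrak S$. Thus Theorem A holds, with $\psi$ the projection.*

*Proof.* The first equality follows from 1.1 and 5.1.

Consider a point $(V,k\xi)$ of $U$ with $V\in\mathcal M'$ and $\lambda(\xi)\ne0$. By 4.3 such points form a dense open set. By 4.4, a tangent vector there consists of the trivial deformation of $X$ and a line spanned by some $\xi+\epsilon\theta$. Since $[\theta,\xi]\equiv\lambda(\xi)\theta$ modulo $\xi$, the automorphism $1+\epsilon\theta/\lambda(\xi)$ makes this line constant. So the deformation of $Y$ is trivial. By 1.2 and 5.1 we get a morphism
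$$j:U^{(1)}/\mathfrak S\to\mathcal E_{geom}$$
that is bijective on geometric points. In particular, the extension of function fields is purely inseparable. We show that it is also separable.

Let $\kappa$ be the function field of $\mathcal E_{geom}$, with separable closure $\kappa_s$, and put $\kappa'=\kappa_s^{1/2}$. By 2.2 and 5.1 the generic stabilizer of $\mathcal E$ is trivial. So the generic surface $Y$ is defined over $\kappa$, and its cover $X$ over $\kappa_s$.

The singularities of $X$ are nodes, so in a local equation $z^2=f$ the zero scheme of $df$ is étale. The nodes are therefore rational over $\kappa'$, and blowing them up gives a smooth K3 surface over $\kappa'$. Its Picard scheme is étale and $\kappa'$ is separably closed, so the marking of 3.4(iii) is defined over $\kappa'$. Thus $Y$ comes from a $\kappa'$-point of $U$, which must lie over the generic point. Hence $\mathbb F_2(U)$ embeds in $\kappa'$ over $\kappa$, and
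$$\mathbb F_2(U^{(1)})=\mathbb F_2(U)^2\subset\kappa_s.$$

So $j$ is birational. Its target is normal by 2.2, and it is an isomorphism by Zariski's Main Theorem. This proves part (iii) of Theorem A, and 5.2 gives part (ii). ∎

**Theorem 5.4.** *The locus where $\mathfrak S$ acts freely on $\mathcal M^0$ is $\mathcal M'$, and $\psi$ does not lift to $[\mathcal M^0/\mathfrak S]^{(1)}$.*

*Proof.* On $\mathcal M'$ the group $W(R)$ consists of sign changes, so the action is free by 3.3.

The complement of $\mathcal M'$ in $\mathcal M^0$ is a non-empty divisor. At any point $V$ of it we may renumber so that $\frac12(e_1+e_2+e_3+e_4)\in R$. Then $\sigma=(12)(34)$ is the product of the reflections in the roots
$$\tfrac12(e_1-e_2+e_3-e_4),\qquad\tfrac12(e_1-e_2-e_3+e_4).$$
So $\sigma$ fixes $V$. By 3.4(ii) it acts trivially on $X_V$, and hence on the fibre of $U$ over $V$.

A lift of $\psi$ would give an étale $\mathfrak S$-torsor over $U^{(1)}/\mathfrak S$ that agrees with $U^{(1)}$ over $\mathcal M'$. Both covers are finite and normal, so they would be equal. But $\mathfrak S$ does not act freely on $U^{(1)}$. ∎

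**Remark.** In §8 of [EHS12], the stabilizers of $[\mathcal M^0/\mathfrak S]$ are taken to inject into the automorphism groups of the surfaces $X_V$. This is the step that fails, as the element $\sigma$ above shows.
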